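\documentclass{amsart}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\CA}{\mathcal{C}_A}
\newcommand{\udim}{\underline{\dim}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Braid group actions and the exchange condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55; 16G20}
\keywords{Coxeter element, braid group, Hurwitz action, exchange condition, exceptional sequence, cluster-tilting object}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Igusa and Schiffler that the braid group acts transitively on the minimal factorizations of a Coxeter element into reflections. The proof consists of deleting letters from words by means of the strong exchange condition, and it needs no theory of reflection subgroups. We then recover the characterizations of exceptional sequences and of cluster-tilting objects which depend on this theorem.
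\end{abstract}

\maketitle

\section*{Introduction}

Consider a product $C=s_1s_2\cdots s_n$ of distinct simple reflections in a Coxeter group $W$. The purpose of this paper is to give an elementary proof that \emph{$C$ is not a product of fewer than $n$ reflections, and its factorizations into $n$ reflections form a single orbit of the braid group}, see Theorem \ref{thm transitive}.

For finite $W$, transitivity goes back to a letter of Deligne \cite{Del}, who credits Tits and Zagier, and was first published by Bessis \cite{Bes}. Ingalls and Thomas \cite{IT} treated the affine case. The general theorem is due to Igusa and Schiffler \cite[Theorem 1.4]{IS}, whose proof uses projective roots and a lexicographic induction on vectors of lengths. The result remains a basic tool; for example, it is an ingredient in Wegener's recent extension to all prefixes of $C$ \cite{Weg}.

The simplest earlier proof known to us is that of Baumeister, Dyer, Stump and Wegener \cite{BDSW}, which builds on Dyer's work \cite{Dy}. They follow the lengths of the partial products of a factorization and use the braid group to lower each local maximum, until the lengths increase. We take this strategy from them. To lower a maximum, they invoke Dyer's theorem comparing the Bruhat graph of $W$ with that of a reflection subgroup, which rests on the fact that reflection subgroups are Coxeter groups. They then distinguish three cases in a dihedral group, and use the description of the braid orbits there. The same route is taken in \cite{WY}. To finish, they quote Dyer's formula for reflection length and encode the increasing factorizations of $C$ by permutations.

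Our contribution is the observation that a single generator of the braid group, or its inverse, already lowers a maximum, for the following reason. \emph{The two neighbors of the maximum are each obtained by deleting a letter from a reduced expression for it, and one of the two braid moves deletes both letters.} We know of no earlier use of this observation for the problem at hand. It replaces the reflection subgroups, the Bruhat graphs and the dihedral cases. An induction on $n$ then gives transitivity and the lower bound on the number of factors together. So Dyer's formula is not needed either, and it comes out as a by-product.

Section \ref{sect braid} contains the theorem and its complete proof, which occupies subsections \ref{sect delete} and \ref{sect proof}. The other two sections derive the main applications given in \cite{IS}, by essentially the arguments used there. In section \ref{sect es} we characterize complete exceptional sequences over a hereditary algebra, and in section \ref{sect finite} we characterize cluster-tilting objects in finite type.

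\section{Braid group actions in Coxeter groups}\label{sect braid}

\subsection{Coxeter groups}\label{sect coxeter}

Let $(W,S)$ be a Coxeter system with identity $e$ and length function $\ell$. The \emph{reflections} are the conjugates of the elements of $S$, and $T$ denotes the set of reflections. A hat marks an omitted letter. We use three textbook facts.

\begin{enumerate}
\item[(a)] If $w\in W$ and $t\in T$ then $\ell(wt)\ne\ell(w)$. Indeed, $w\mapsto(-1)^{\ell(w)}$ is a homomorphism \cite[5.2]{H}, and it sends $t$ to $-1$.
\item[(b)] \emph{The strong exchange condition} \cite[5.8]{H}. Let $w=r_1\cdots r_k$ with all $r_i\in S$, the expression being reduced or not. If $t\in T$ and $\ell(wt)<\ell(w)$, then $wt=r_1\cdots\widehat{r_i}\cdots r_k$ for some $i$.
\item[(c)] If $s_1,\dots,s_n\in S$ are distinct and $n\ge1$, then $s_1\cdots s_n\ne e$. Indeed, in the geometric representation \cite[5.3]{H}, $s_i$ negates the simple root $\alpha_i$ and changes only the $\alpha_i$-coordinate of any vector. So $s_1\cdots s_n(\alpha_n)$ has $\alpha_n$-coordinate $-1$.
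\end{enumerate}

\subsection{Braid group action}

A \emph{factorization} of $w\in W$ is a sequence $(t_1,\dots,t_m)\in T^m$ with $t_1\cdots t_m=w$. It is \emph{minimal} if $w$ has no factorization with fewer terms. Its \emph{partial products} are $w_j=t_1\cdots t_j$ for $0\le j\le m$, so that $w_0=e$ and $w_m=w$.

The braid group $B_m$ acts on the $m$-term factorizations of $w$. The generator $\sigma_i$ and its inverse affect only the pair $(a,b)=(t_i,t_{i+1})$, according to the rules
\[
\sigma_i\colon(a,b)\mapsto(aba,a),\qquad \sigma_i^{-1}\colon(a,b)\mapsto(b,bab).
\]
We write $\sim$ for the relation of being in the same orbit. Both moves fix every partial product other than $w_i$. Since $w_{i-1}=w_ia$, we see that
\begin{equation}\label{eq moves}
\sigma_i \text{ replaces } w_i \text{ by } w_iba,\qquad \sigma_i^{-1} \text{ replaces } w_i \text{ by } w_iab.
\end{equation}

\subsection{Transitive action}

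We can now state the theorem.

\begin{thm}\label{thm transitive}
Let $s_1,\dots,s_n\in S$ be distinct and let $C=s_1s_2\cdots s_n$. If $(t_1,\dots,t_m)$ is a factorization of $C$ with $m\le n$, then $m=n$ and
\[
(t_1,\dots,t_n)\sim(s_1,\dots,s_n).
\]
\end{thm}

For $S=\{s_1,\dots,s_n\}$ this is \cite[Theorem 1.4]{IS}, where the $t_i$ are numbered from right to left. As in \cite{BDSW}, we do not require the $s_i$ to exhaust $S$.

\subsection{Deleting two letters}\label{sect delete}

\begin{lem}\label{lem two}
Let $y\in W$ and let $a,b$ be distinct reflections such that $ya$ and $yb$ are both shorter than $y$. Then $yab$ or $yba$ is shorter than $y$.
\end{lem}

\begin{proof}
Fix a reduced expression for $y$. By (b), each of $ya$ and $yb$ is obtained by deleting one letter from it, and the two positions differ because $a\ne b$. The statement is symmetric in $a$ and $b$, so we may write the expression as $y=u\,r\,v\,s\,x$, with words $u,v,x$ and letters $r,s$, in such a way that
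\[
ya=u\,v\,s\,x,\qquad yb=u\,r\,v\,x.
\]
Then $b=x^{-1}sx$. Hence $yab=uvx$, a word with $\ell(y)-2$ letters.
\end{proof}

The next statement is the case of \cite[Proposition 2.2]{BDSW} that we need. Lemma \ref{lem two} makes it immediate.

\begin{lem}\label{lem increasing}
The orbit of any minimal factorization contains one whose partial products satisfy $\ell(w_0)<\ell(w_1)<\dots<\ell(w_m)$.
\end{lem}

\begin{proof}
Choose $(t_1,\dots,t_m)$ in the orbit with $\sum_j\ell(w_j)$ as small as possible. By (a), consecutive lengths are different, and $\ell(w_0)=0$. So if the lengths do not increase throughout, there is an $i$ with $0<i<m$ such that $w_{i-1}=w_it_i$ and $w_{i+1}=w_it_{i+1}$ are both shorter than $w_i$. We have $t_i\ne t_{i+1}$, since otherwise these two terms could be cancelled. By Lemma \ref{lem two} and (\ref{eq moves}), one of $\sigma_i,\sigma_i^{-1}$ shortens $w_i$ and fixes the other partial products. This contradicts our choice.
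\end{proof}

\subsection{Proof of Theorem \ref{thm transitive}}\label{sect proof}

We show by induction on $n$ that every minimal factorization $(t_1,\dots,t_m)$ of $C$ has $n$ terms and lies in the orbit of $(s_1,\dots,s_n)$. This suffices, because every factorization with at most $n$ terms is then minimal. The case $n=0$ is trivial.

Let $n\ge1$. Then $m\ge1$ by (c), and by Lemma \ref{lem increasing} we may assume that $\ell(Ct_m)<\ell(C)$. Now (b) gives an index $i$ with
\[
t_1\cdots t_{m-1}=Ct_m=s_1\cdots\widehat{s_i}\cdots s_n.
\]
The factorization $(t_1,\dots,t_{m-1})$ is again minimal. By induction, $m=n$ and
\[
(t_1,\dots,t_n)\sim(s_1,\dots,\widehat{s_i},\dots,s_n,t_n).
\]
On the other hand, applying $\sigma_i^{-1},\sigma_{i+1}^{-1},\dots,\sigma_{n-1}^{-1}$ in turn gives
\[
(s_1,\dots,s_n)\sim(s_1,\dots,\widehat{s_i},\dots,s_n,t)
\]
for some $t\in T$. Both right hand sides have product $C$, so $t=t_n$. \qed

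\begin{rem}
The same lemmas give Dyer's formula \cite[Theorem 1.1]{Dy}: the number $m$ of terms in a minimal factorization of $w$ is the least number of letters that must be deleted from a given expression for $w$ in order to obtain $e$. Indeed, for a factorization as in Lemma \ref{lem increasing}, (b) lets us pass from $w_m$ to $w_{m-1},\dots,w_0=e$ by deleting one letter at a time. Fewer deletions cannot suffice, since each deletion multiplies the product by a reflection.
\end{rem}

\subsection{An example}

In the infinite dihedral group, $C=s_1s_2$ has the factorization $(a,b)=(s_1s_2s_1s_2s_1,\;s_1s_2s_1)$. Its partial products have lengths $0,5,2$. The neighbors $e$ and $C$ of $y=s_1s_2s_1s_2s_1$ arise by deleting the third and the fourth letter, respectively. Deleting both leaves $yab=s_1s_2s_1$. Accordingly, $\sigma_1^{-1}$ produces the factorization $(s_1s_2s_1,s_1)$, with lengths $0,3,2$, and one more application gives $(s_1,s_2)$. The move $\sigma_1$ would have produced the lengths $0,7,2$, so the choice in Lemma \ref{lem two} matters.

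\section{Exceptional sequences}\label{sect es}

\subsection{Hereditary algebras}

Let $A$ be a finite dimensional hereditary algebra over a field, of any representation type. We write $\Ext$ for $\Ext^1$, and number the simple modules $S_1,\dots,S_n$ so that $\Ext_A(S_i,S_j)=0$ for $i\le j$. Put $\alpha_i=\udim S_i$. For a vector $\beta$ with $(\beta,\beta)\neq0$, where $(\ ,\ )$ is the symmetrized Euler form, let
\[
s_\beta(x)=x-2\frac{(\beta,x)}{(\beta,\beta)}\beta.
\]
The Weyl group $W$ is a Coxeter group with simple reflections $s_i=s_{\alpha_i}$ \cite[Proposition 3.13]{K}. The \emph{real roots} are the vectors $w(\alpha_i)$ with $w\in W$. We have $s_{\pm w(\beta)}=ws_\beta w^{-1}$, and $\beta\mapsto s_\beta$ is a bijection from the positive real roots onto $T$. Let $C=s_1\cdots s_n$.

A \emph{complete exceptional sequence} is a sequence $E=(E_1,\dots,E_n)$ of indecomposable modules, taken up to isomorphism, with $\Hom_A(E_j,E_i)=0$ for $j>i$ and $\Ext_A(E_j,E_i)=0$ for $j\ge i$. One example is $(S_n,\dots,S_1)$. We write $e_i=\udim E_i$.

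\begin{thm}[Crawley-Boevey \cite{CB}, Ringel \cite{R}]\label{thm CB}
There is a transitive action of $B_n$ on the complete exceptional sequences in which $\sigma_i$ replaces the pair $(E_i,E_{i+1})$ by a pair $(X,E_i)$ with $\udim X=\pm s_{e_i}(e_{i+1})$.
\end{thm}

\subsection{Products of reflections}

The following is \cite[Theorem 4.1]{IS}, which is stated there for path algebras.

\begin{thm}\label{thm es}
Positive real roots $\beta_1,\dots,\beta_n$ are, in this order, the dimension vectors of a complete exceptional sequence if and only if $s_{\beta_1}\cdots s_{\beta_n}=C^{-1}$.
\end{thm}

\begin{proof}
By Theorem \ref{thm CB}, every complete exceptional sequence $E$ lies in the orbit of $(S_n,\dots,S_1)$, so the $e_i$ are positive real roots. The formula for $\udim X$ shows that the map $E\mapsto(s_{e_1},\dots,s_{e_n})$ is $B_n$-equivariant. Its image is therefore the orbit of $(s_n,\dots,s_1)$. By Theorem \ref{thm transitive}, this orbit consists of all $n$-term factorizations of $C^{-1}=s_n\cdots s_1$. Finally, a positive real root is determined by its reflection.
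\end{proof}

\section{Finite type}\label{sect finite}

\subsection{Adapted expressions}

Suppose now that $A$ has finite representation type. Let $\nu$ be the number of positive roots, and from here on let $w_0$ denote the longest element of $W$. Choose a reduced expression $w_0=s_{j_1}\cdots s_{j_\nu}$ which begins with $s_1\cdots s_n$ and is \emph{adapted} to the quiver of $A$. This means that each $j_p$ is a sink once the arrows at $j_1,\dots,j_{p-1}$ have been reversed in turn. Append the simple reflections $s_{j_{\nu+k}}=w_0s_kw_0$ for $k=1,\dots,n$. The result is the word $s_{j_1}\cdots s_{j_{\nu+n}}$ used in \cite[2.3]{IS}, and its product is $Cw_0$. Put
\[
\alpha^p=s_{j_1}\cdots s_{j_{p-1}}(\alpha_{j_p}),\qquad 1\le p\le\nu+n.
\]
Since $w_0(\alpha_{j_{\nu+k}})=-\alpha_k$, we have $\alpha^{\nu+k}=-\alpha^k$.

We use the standard description of the indecomposable modules, see \cite{DR}, \cite{Bed}. They are determined by their dimension vectors and have no self-extensions. They can be listed as $M_1,\dots,M_\nu$ with $\udim M_p=\alpha^p$. In this list $M_1,\dots,M_n$ are the projective ones, and
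\begin{equation}\label{eq order}
\Hom_A(M_q,M_p)=0=\Ext_A(M_p,M_q)\qquad\text{for }p<q\le\nu.
\end{equation}

\subsection{Cluster categories}

We recall the following from \cite[Sections 1 and 3]{BMRRT}. The indecomposable objects of the cluster category $\CA$ are $M_1,\dots,M_\nu$ together with $M_{\nu+k}=M_k[1]$ for $1\le k\le n$. The vanishing of $\Ext_{\CA}(X,Y)$ is symmetric in $X$ and $Y$. For modules $X,Y$ and projective modules $P,P'$, with $D$ the vector space dual, we have
\begin{gather*}
\Ext_{\CA}(X,Y)\cong\Ext_A(X,Y)\oplus D\Ext_A(Y,X),\\
\Ext_{\CA}(P[1],X)\cong\Hom_A(P,X),\qquad \Ext_{\CA}(P[1],P'[1])=0.
\end{gather*}
A sum of $n$ nonisomorphic indecomposable objects is \emph{cluster-tilting} exactly when it has no self-extensions.

Put $N_p=M_p$ for $p\le\nu$ and $N_{\nu+k}=M_k$, so that $\udim N_p=\pm\alpha^p$ for every $p$.

\begin{thm}[{\cite[Section 2.3]{IS}}]\label{thm cluster}
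For $1\le p_1<\dots<p_n\le\nu+n$, the following conditions are equivalent.
\begin{enumerate}
\item $M_{p_1}\oplus\dots\oplus M_{p_n}$ is cluster-tilting.
\item $(N_{p_1},\dots,N_{p_n})$ is a complete exceptional sequence.
\item $s_{\alpha^{p_1}}\cdots s_{\alpha^{p_n}}=C^{-1}$.
\item Deleting the letters in positions $p_1,\dots,p_n$ from $s_{j_1}\cdots s_{j_{\nu+n}}$ leaves a reduced expression for $w_0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Leftrightarrow$(2). No $M_p$ or $N_p$ has self-extensions. So it suffices to check, for $p<q$, that
\[
\Ext_{\CA}(M_q,M_p)=0\iff\Hom_A(N_q,N_p)=0=\Ext_A(N_q,N_p).
\]
If $q\le\nu$, then by (\ref{eq order}) each side says that $\Ext_A(N_q,N_p)=0$. If $p\le\nu<q$, then $N_q$ is projective and each side says that $\Hom_A(N_q,N_p)=0$. If $\nu<p$, then both sides hold, the right one by (\ref{eq order}) and projectivity.

(2)$\Leftrightarrow$(3). This is Theorem \ref{thm es}, since indecomposable modules are determined by their dimension vectors.

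(3)$\Leftrightarrow$(4). Multiplying on the left by $s_{\alpha^p}$ deletes the letter in position $p$, provided the earlier letters are all still present. Deleting in the order $p_n,\dots,p_1$, we find that the remaining word has product $s_{\alpha^{p_1}}\cdots s_{\alpha^{p_n}}Cw_0$. This word has $\nu=\ell(w_0)$ letters, so it is a reduced expression for $w_0$ if and only if (3) holds.
\end{proof}

\end{document}
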